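\documentclass{amsart}
\usepackage{amsmath,amssymb,proof,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lin}{\multimap}
\newcommand{\EAL}{\ensuremath{\mathsf{EAL}}}
\newcommand{\ETAS}{\ensuremath{\mathsf{ETAS}}}
\newcommand{\ETASS}{\ensuremath{\mathsf{ETAS}_\forall}}
\newcommand{\bb}{\rightarrow_\beta}
\newcommand{\bv}{\rightarrow_v}
\newcommand{\mem}{\rightsquigarrow}
\newcommand{\tk}{{\bullet}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\lett}[3]{\mathsf{let}\;{!#1}=#2\;\mathsf{in}\;#3}
\newcommand{\fl}{^{\downarrow}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\tm}{\mathit{time}}
\newcommand{\sz}{\mathit{size}}
\newcommand{\four}{\underline{4}}
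\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Elementary Affine Types and Unrestricted Beta Reduction]
{Elementary Affine Types and the Length of Unrestricted Beta Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coppola, Dal Lago and Ronchi Della Rocca derived from Elementary Affine
Logic (\EAL) a type system for pure lambda terms, and bounded the
call-by-value reductions of a term typed at level $d$ by a tower of $2d$
exponentials. We show that the restriction to call-by-value is not needed,
although subject reduction fails without it, and we determine the worst
case. If the term has length $n$ and $d\geq 1$, then all its
$\beta$-reduction sequences, and all its reducts, have length at most
$2_{d-1}(6\cdot 3^{n/7})$, a tower of $d$ exponentials. The bound extends
to \EAL\ with sharing, unrestricted quantifiers and recursive types. The
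height of the tower is optimal already for propositional types and
call-by-value reduction. With second order types the whole bound is
optimal, up to a change of $O(d)$ in $n$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sect:intro}
%%%%%%%%%%%%%%%%%%%%%%

In the light logics~\cite{Girard98,AspertiRoversi02} a proof is divided
into levels, and eliminating a cut copies only material from deeper
levels. The complexity bounds of these logics rest on this property. It is
lost when their formulae are used as types for pure lambda terms. The
following step, taken from~\cite{CDR08}, shows how:
$$
(\lambda x.yxx)(wz)\;\bb\;y(wz)(wz).
$$
If $w$ has type $A\lin{!A}$, the logic allows the result of $wz$ to be
shared, but does not allow the term $wz$ to be copied. The step duplicates
a linear variable, destroys the typing, and enlarges the very level at
which it takes place.

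Coppola, Dal Lago and Ronchi Della Rocca~\cite{CDR08} excluded such steps
by adopting call-by-value reduction. Their system \ETAS\ assigns formulae
of Elementary Affine Logic (\EAL) to lambda terms. Their main complexity
theorem says that, if a term has a type derivation of level $d$, then its
call-by-value reduction sequences and the terms in them are bounded by
elementary functions of its length. These functions gain two exponentials
with each level. They also state the theorem for an extension with
restricted second order quantification, which we call \ETASS.

We ask what happens to the other reduction sequences, and what the true
bound is. Put $2_0(x)=x$ and $2_{d+1}(x)=2^{2_d(x)}$, and let $F^d$ be the
$d$-th iterate of
$$
F(x)=\frac{3^{x/7}-1}{3^{1/7}-1}\;\leq\;\min\{2^x,\;6\cdot 3^{x/7}\}
\qquad(x\geq 1).
$$
Our results are the following.
\begin{enumerate}[$\bullet$]
\item If a term of length $n$ has a derivation of level $d$ in \ETAS\ or
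  \ETASS, then \emph{every} $\beta$-reduction sequence from it has at most
  $F^d(n)$ steps, and every reduct has length at most $F^d(n)$
  (Corollary~\ref{cor:etas}).
\item The same holds for all of \EAL, with sharing of arbitrary subterms,
  unrestricted quantifiers and recursive types. There $d$ only has to
  count the levels at which contraction is used (Theorem~\ref{thm:upper}).
\item The bound is attained. For all $d,n\geq 1$, some term of length at
  most $n+15d+91$, typable in \ETASS\ at level at most $d$, has a
  call-by-value sequence of at least $F^d(n)$ steps and a call-by-value
  reduct of length at least $F^d(n)$ (Theorem~\ref{thm:lower}).
\item A tower of height $d$ is necessary even in the propositional system
  \ETAS\ (Proposition~\ref{prop:lower}).
\end{enumerate}
So the worst case at level $d\geq1$ in \ETASS\ is
$2_d\bigl(\frac{\log_2 3}{7}\,n+O(d)\bigr)$, for call-by-value and for
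unrestricted reduction alike.

The proof never types the reducts of an arbitrary sequence. We pass to a
calculus that erases nothing, where the length of one normal form bounds
all sequences at once, and we reach this normal form along a path that
does respect levels. On that path, the work done at one level only moves
edges in an acyclic graph. Counting the paths of the graph gives $F$.

Section~\ref{sect:existing} discusses earlier results, and
Section~\ref{sect:prelim} recalls the type systems.
Section~\ref{sect:calculus} introduces the auxiliary calculus. The upper
bound is proved in Section~\ref{sect:upper} and the lower bounds in
Section~\ref{sect:lower}. Section~\ref{sect:concl} sums up and lists what
is left open.

%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with Existing Work}\label{sect:existing}
%%%%%%%%%%%%%%%%%%%%%%

Most bounds for elementary logic concern proof-nets or calculi with
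explicit boxes, where the step displayed above cannot be performed. The
level-by-level argument goes back to Girard~\cite{Girard98} and to Danos
and Joinet~\cite{DanosJoinet03}. In its usual form it gives a tower whose
height is twice the depth (see~\cite{BaillotMazza10}). Bounds valid for all
strategies of such calculi were proved by Dal Lago~\cite{DalLago06}, by
Perrinel~\cite{Perrinel12}, and by Madet and Amadio~\cite{MadetAmadio11},
whose measure again has two exponentials per level.
Baillot~\cite{Baillot15}, and Baillot, De Benedetti and Ronchi Della
Rocca~\cite{BDR18}, used level-by-level evaluation and recursive types to
characterize $k$-\textsf{EXPTIME} for each $k$. The correspondence between
one level and one exponential is thus known in that setting. We establish
it for arbitrary $\beta$-reduction of pure terms, and we also find the
constant at the top of the tower.

For pure terms, bounds have been obtained by restricting the types so as to
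forbid sharing~\cite{BaillotTerui04}, by restricting the
reduction~\cite{CDR08}, or by replacing $\beta$-reduction with Lamping's
algorithm~\cite{BCD07}. Some such change is necessary for Light Affine
Logic, whose polynomial bound is false for
$\beta$-reduction~\cite{AspertiRoversi02,BaillotTerui04}. Our theorem shows
that none is necessary for \EAL. We know of no earlier elementary bound on
unrestricted $\beta$-reduction for \ETAS\ or for the system
of~\cite{BCD07}. The analogous problem for simple types, with the order of
types in place of the level, was studied by
Schwichtenberg~\cite{Schwichtenberg91}, and Beckmann~\cite{Beckmann01}
found the exact height of the tower.

Several of our tools are borrowed. Bounding all reductions through a
non-erasing calculus is the method of Nederpelt~\cite{Nederpelt73} and
Klop~\cite{Klop80}, and our version is close to the calculus with wrappers
of Barenbaum and Sottile~\cite{BarenbaumSottile23}. The syntax for boxes
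and the conditions on depth follow~\cite{Terui07,MadetAmadio11}. Redexes
are contracted at a distance, as in~\cite{AccattoliKesner10}. That a stuck
term can be substituted without creating redexes is familiar from open
call-by-value~\cite{AccattoliGuerrieri16}. The new ingredients are the
Flattening Lemma, the Counting Lemma and the terms of
Section~\ref{sect:second}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%

We fix the notation, recall the type systems, and reduce the study of
\ETAS\ and \ETASS\ to that of \EAL.

\begin{defi}[Terms, Reduction]\hfill
\begin{enumerate}[i)]
\item \emph{Pure terms} are given by $M::=x\mid\lambda x.M\mid MM$, up to
  renaming of bound variables. The \emph{length} $L(M)$ is the number of
  nodes of the syntax tree. A \emph{value} is a variable or an abstraction.
\item The relation $\bb$ replaces a subterm $(\lambda x.M)N$, in any
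  position, by $M\{N/x\}$. The relation $\bv$ does so only when $N$ is a
  value.
\item For $r\in\{\beta,v\}$, $\tm_r(M)$ is the supremum of the lengths of
  $\rightarrow_r$-sequences from $M$, and $\sz_r(M)$ is the supremum of
  $L(N)$ over $M\rightarrow_r^*N$.
\end{enumerate}
\end{defi}

\begin{defi}[Type Systems]\hfill
\begin{enumerate}[i)]
\item \emph{Types} are given by
  $A::=o\mid\alpha\mid A\lin A\mid{!A}\mid\forall\alpha.A\mid\mu\alpha.A$,
  where $o$ is a constant. A type ${!A}$ is \emph{modal}, and the others
  are \emph{linear}.
\item The rules of \EAL\ are in Table~\ref{tab:eal}. The left rules of the
  sequent calculus of~\cite{BCD07} are derivable from them by
  $\mathit{Cut}$.
\item The rules of \ETAS~\cite{CDR08} are in Table~\ref{tab:etas}. Its
  types contain neither $\forall$ nor $\mu$. The system \ETASS\ also has
  the types $\forall\alpha.S$, where $S::=A\lin A\mid\forall\alpha.S$, and
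  the rules $I_\forall$ and $E_\forall$ for these types.
\item The \emph{level} of a rule instance in a derivation $\pi$ is the
  number of instances of rule $!$ below it. The \emph{level}
  $\partial(\pi)$ of $\pi$ is the largest level of a rule instance.
\item The \emph{rank} $\kappa(\pi)$ of an \EAL\ derivation is the number of
  different levels at which it has an instance of rule $C$.
\end{enumerate}
\end{defi}

\begin{table}[t]
\fbox{\begin{minipage}{.95\textwidth}\small
$$
\infer[A]{x:A\vdash x:A}{}\qquad
\infer[\mathit{Cut}]{\Phi,\Psi\vdash M\{N/x\}:B}{\Phi\vdash N:A&\Psi,x:A\vdash M:B}\qquad
\infer[!]{{!\Phi}\vdash M:{!A}}{\Phi\vdash M:A}
$$
$$
\infer[W]{\Phi,x:A\vdash M:B}{\Phi\vdash M:B}\qquad
\infer[C]{\Phi,x:{!A}\vdash M\{x/x_1,x/x_2\}:B}{\Phi,x_1:{!A},x_2:{!A}\vdash M:B}
$$
$$
\infer[I_\lin]{\Phi\vdash\lambda x.M:A\lin B}{\Phi,x:A\vdash M:B}\qquad
\infer[E_\lin]{\Phi,\Psi\vdash MN:B}{\Phi\vdash M:A\lin B&\Psi\vdash N:A}
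$$
$$
\infer[I_\forall]{\Phi\vdash M:\forall\alpha.A}{\Phi\vdash M:A&\alpha\notin\FV(\Phi)}\qquad
\infer[E_\forall]{\Phi\vdash M:A\{B/\alpha\}}{\Phi\vdash M:\forall\alpha.A}
$$
$$
\infer[I_\mu]{\Phi\vdash M:\mu\alpha.A}{\Phi\vdash M:A\{\mu\alpha.A/\alpha\}}\qquad
\infer[E_\mu]{\Phi\vdash M:A\{\mu\alpha.A/\alpha\}}{\Phi\vdash M:\mu\alpha.A}
$$
\end{minipage}}
\medskip
\caption{The system \EAL. A comma joins contexts with no variable in
common.}\label{tab:eal}
\end{table}

\begin{table}[t]
\fbox{\begin{minipage}{.95\textwidth}\small
$$
\infer[A^L]{\Gamma,x:A\mid\Delta\mid\Theta\vdash x:A}{}\qquad
\infer[A^P]{\Gamma\mid\Delta\mid x:A,\Theta\vdash x:A}{}
$$
$$
\infer[I^L_\lin]{\Gamma\mid\Delta\mid\Theta\vdash\lambda x.M:A\lin B}
{\Gamma,x:A\mid\Delta\mid\Theta\vdash M:B}\qquad
\infer[I^I_\lin]{\Gamma\mid\Delta\mid\Theta\vdash\lambda x.M:A\lin B}
{\Gamma\mid\Delta,x:A\mid\Theta\vdash M:B}
$$
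$$
\infer[E_\lin]{\Gamma_1,\Gamma_2\mid\Delta\mid\Theta\vdash MN:B}
{\Gamma_1\mid\Delta\mid\Theta\vdash M:A\lin B&\Gamma_2\mid\Delta\mid\Theta\vdash N:A}
$$
$$
\infer[!]{\Gamma_2\mid{!\Gamma_1},{!\Delta_1},{!\Theta_1},\Delta_2\mid\Theta_2\vdash M:{!A}}
{\Gamma_1\mid\Delta_1\mid\Theta_1\vdash M:A}
$$
\end{minipage}}
\medskip
\caption{The system \ETAS. Types in $\Gamma$ and in the parking context
$\Theta$ are linear, and types in $\Delta$ are modal.}\label{tab:etas}
\end{table}

Let $M^\circ$ be obtained from $M$ by giving each free variable occurrence
a name of its own. This changes neither the length nor $\tm_\beta$ nor
$\sz_\beta$.

\begin{lem}[Embedding Lemma]\label{lem:embed}
If $\pi$ derives $\Gamma\mid\Delta\mid\Theta\vdash M:A$ in \ETAS\ or
\ETASS, then $M^\circ$ has an \EAL\ derivation of rank at most
$\partial(\pi)$.
\end{lem}
\begin{proof}
Inspection of the rules shows that a variable of $\Gamma$ occurs at most
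once in $M$, and that $\partial(\pi)\geq1$ if a variable of $\Delta$ occurs
in $M$. Let $\Phi$ give each free variable of $M^\circ$ the type of the
variable it comes from. By induction on $\pi$, we derive
$\Phi\vdash M^\circ:A$ with all instances of $C$ at levels smaller than
$\partial(\pi)$. Each rule is translated by the corresponding rule of \EAL.
Before an abstraction we use $W$ if the variable does not occur, and $C$ if
it occurs several times. In the latter case it is in the modal context, so
the new contractions have level $0<\partial(\pi)$. Rule $!$ adds one both
to $\partial(\pi)$ and to the levels of the contractions.
\end{proof}

From now on $\theta=3^{1/7}$, so that $7/6<\theta<2$. For $x\geq1$, the
number $F(x)$ is the slope of the chord of the convex function
$z\mapsto z^x$ between $1$ and $\theta$. Hence
\begin{equation}\label{eq:F}
x\leq F(x)\leq\min\{2^x,\,6\theta^x\}\qquad(x\geq1).
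\end{equation}
Moreover $F$ is increasing, and $F(n)=\sum_{p=0}^{n-1}\theta^p$ for
integers $n\geq 1$.

%%%%%%%%%%%%%%%%%%%%%%
\section{A Stratified Calculus with Memory}\label{sect:calculus}
%%%%%%%%%%%%%%%%%%%%%%

We extend the lambda calculus twice. The first extension records the steps
performed and the arguments discarded. The second makes boxes and sharing
explicit.

\subsection{Memory}

\begin{defi}[Memory Terms]\label{def:memory}\hfill
\begin{enumerate}[i)]
\item \emph{Memory terms} and \emph{wrappers} are given by
$$
M::=x\mid\lambda x.M\mid MM\mid\tk M\mid\pair MM,\qquad
E::=[\,]\mid\tk E\mid\pair EM.
$$
The nodes $\tk$ and $\pair\cdot\cdot$ are \emph{marks}. We write $\#M$ for
the number of marks of $M$, and $L(M)$ for the number of all its nodes.
\item The relation $\mem$ applies one of the following rules in any
position:
\begin{align*}
E[\lambda x.M]\,N&\mem\tk E[\tk(M\{\tk N/x\})]&&\text{if }x\in\FV(M),\\
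E[\lambda x.M]\,N&\mem\pair{E[\tk M]}{N}&&\text{if }x\notin\FV(M).
\end{align*}
\end{enumerate}
\end{defi}

Both rules turn the application, the abstraction and the occurrences of $x$
into marks, and keep at least one copy of $N$. So a step preserves the set
of free variables, strictly increases $\#$, and does not decrease $L$. The
relation $\mem$ is stable under substitution. The next proof is the
argument of Nederpelt and Klop.

\begin{lem}[Memory Lemma]\label{lem:memory}
Let $M$ be pure and $M\mem^*N$, where $N$ is $\mem$-normal. Then
$\tm_\beta(M)\leq L(N)$ and $\sz_\beta(M)\leq L(N)$.
\end{lem}
\begin{proof}
First, $\mem$ is locally confluent. Disjoint redexes commute. A redex
strictly inside $E[\lambda x.P]Q$ lies in $P$, in $Q$, or in the second
component of a pair of $E$. Contracting it leaves an outer redex for the
same rule. Contracting that one gives the same term as contracting the
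outer redex first and then all copies of the inner one.

Next we show that $P\mem^*N$ and $P\mem^*Q$ imply $Q\mem^*N$, by induction
on $\#N-\#P$. We may assume $P\mem P_2\mem^*Q$. Then $P$ is not normal, so
$P\mem P_1\mem^*N$ for some $P_1$. Let $P_3$ be a common reduct of $P_1$
and $P_2$. The induction hypothesis for $P_1$ gives $P_3\mem^*N$. Thus
$P_2\mem^*N$, and the hypothesis for $P_2$ gives $Q\mem^*N$.

Finally, let $|P|$ be the pure term obtained by applying $|\tk P|=|P|$ and
$|\pair PQ|=|P|$ throughout. If $|P|$ is an abstraction, then $P$ has the
form $E[\lambda x.P']$. It follows that every step $|P|\bb R$ lifts to a
step $P\mem Q$ with $|Q|=R$. A sequence of $k$ steps from $M$ to $R$
therefore lifts to $k$ steps from $M$ to some $Q$ with $|Q|=R$. As
$Q\mem^*N$, we have $k\leq\#Q\leq L(N)$ and $L(R)\leq L(Q)\leq L(N)$.
\end{proof}

\subsection{Boxes and Sharing}

We now use three sorts of variables: \emph{affine} ones $x$, \emph{shared}
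ones $y$, and \emph{inert} ones $\xi$. Nothing will ever be substituted for
an inert variable.

\begin{defi}[Programs]\hfill
\begin{enumerate}[i)]
\item \emph{Modal terms} and their wrappers are given by
\begin{align*}
t,u&::=x\mid y\mid\xi\mid\lambda x.t\mid\lambda\xi.t\mid tu\mid\tk t\mid
\pair tu\mid{!t}\mid\lett yut,\\
E&::=[\,]\mid\tk E\mid\pair Eu\mid\lett yuE.
\end{align*}
A term ${!t}$ is a \emph{box}. In $\lett yut$ we call $u$ the
\emph{argument} and $t$ the \emph{body}, and $y$ is bound in the body.
Every term is uniquely $E[h]$ with $h$ a variable, an application, an
abstraction or a box. It is \emph{neutral} in the first two cases, and an
\emph{answer} in the last two.
\item The \emph{depth} of a node is the number of boxes strictly above it.
The depth of a term is the largest depth of its nodes. We write $\sh(t)$
for the set of depths of those lets of $t$ that bind at least two
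occurrences.
\item A \emph{program} is a modal term which is typable in the empty
context by the rules of Table~\ref{tab:modal}, so that its free variables
are inert, and in which:
\begin{enumerate}[(S1)]
\item each $\lambda x$ binds at most one occurrence, at the depth of the
binder;
\item each let binds at least one occurrence, and all the occurrences it
binds are deeper than the let by exactly one.
\end{enumerate}
\item The \emph{unfolding} $t^*$ is the memory term obtained by forgetting
the sorts of variables and applying throughout
$$({!t})^*=t^*,\qquad(\lett yut)^*=t^*\{u^*/y\}.$$
\item A \emph{redex} is a subterm $E[\lambda x.t]\,u$ with $x$ affine. It
is contracted by the two rules of Definition~\ref{def:memory}, read with
the present wrappers. We again write $\mem$ for the resulting relation.
\end{enumerate}
\end{defi}

\begin{table}[t]
\fbox{\begin{minipage}{.95\textwidth}\small
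$$
\infer{\Phi,a:A\Vdash a:A}{}\qquad
\infer{\Phi\Vdash\xi:A}{}\qquad
\infer{\Phi\Vdash\lambda x.t:A\lin B}{\Phi,x:A\Vdash t:B}\qquad
\infer{\Phi\Vdash\lambda\xi.t:o}{\Phi\Vdash t:B}
$$
$$
\infer{\Phi\Vdash tu:B}{\Phi\Vdash t:A\lin B&\Phi\Vdash u:A}\qquad
\infer{\Phi\Vdash\tk t:A}{\Phi\Vdash t:A}\qquad
\infer{\Phi\Vdash\pair tu:A}{\Phi\Vdash t:A&\Phi\Vdash u:B}
$$
$$
\infer{\Phi\Vdash{!t}:{!A}}{\Phi\Vdash t:A}\qquad
\infer{\Phi\Vdash\lett yut:B}{\Phi\Vdash u:{!A}&\Phi,y:A\Vdash t:B}
$$
\end{minipage}}
\medskip
\caption{Typing of modal terms, where $a$ is affine or shared. The rules
$I_\forall,E_\forall,I_\mu,E_\mu$ are included as well.}\label{tab:modal}
\end{table}

Unfolding commutes with substitution, and by (S2) it preserves the free
variables of every subterm of a program. The system $\Vdash$ ignores
linearity and depth. Its only purpose is to keep boxes and abstractions
from being used in place of each other. It has the usual properties of
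Curry-style systems, proved by the usual inductions. Substituting types for
type variables preserves the shape of a derivation. Assumptions on
variables that are not free in the subject may be added or removed. Also,
$\Phi,a:A\Vdash t:B$ and $\Phi\Vdash u:A$ imply $\Phi\Vdash t\{u/a\}:B$.

\begin{lem}[Translation Lemma]\label{lem:translation}
If $\pi$ derives $\Phi\vdash M:A$ in \EAL, then there is a program $t$ with
$t^*=M$ and $|\sh(t)|\leq\kappa(\pi)$.
\end{lem}
\begin{proof}
By induction on $\pi$ we build $t$ such that $\Phi\Vdash t:A$ and $t^*=M$,
conditions (S1) and (S2) hold, each free variable is affine and occurs
once, at depth $0$, and every element of $\sh(t)$ is the level of an
instance of $C$.

Rules $A$, $I_\lin$, $E_\lin$ and $\mathit{Cut}$ are translated by a
variable, an abstraction, an application and a substitution. Rule $W$ and
the rules for $\forall$ and $\mu$ leave the term unchanged. For the two
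remaining rules, let $t$ translate the premise. For rule $!$, let
$x_1,\ldots,x_p$ be the free variables of $t$, and take
$$
\lett{y_1}{x_1}{\cdots\lett{y_p}{x_p}{{!(t\{y_1/x_1,\ldots,y_p/x_p\})}}}.
$$
Each new let binds one occurrence, and all old depths grow by one. For rule
$C$, if both $x_1$ and $x_2$ occur in $t$, take
$\lett yx{t\{{!y}/x_1,{!y}/x_2\}}$, which adds $0$ to $\sh(t)$. Otherwise
take $t\{x/x_1,x/x_2\}$.

At the end, declare the free variables inert. Since an inert variable has
every type, the result is a program.
\end{proof}

\begin{lem}[Generation Lemma]\label{lem:generation}
Let $\Phi\Vdash t:A$.
\begin{enumerate}[i)]
\item For some $A'$, the judgement $\Phi\Vdash t:A'$ has a derivation
ending with the rule for the outermost constructor of $t$.
\item If $t$ is an answer and $A$ is an arrow or a modal type, we can take
$A'=A$.
\item If $t$ is an answer and $A=C\lin D$, then $t=E[\lambda x.s]$ with $x$
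affine. Moreover, $\Phi$ has an extension $\Psi$ to the variables bound by
$E$ such that $\Psi,x:C\Vdash s:D$, and such that $\Psi\Vdash s':D$ implies
$\Phi\Vdash E[s']:D$ for all $s'$.
\end{enumerate}
\end{lem}
\begin{proof}
For i), remove the final rules for $\forall$ and $\mu$.

For ii), we show that a derivation typing an answer can be replaced by one
with the same conclusion and no more rule instances, which does not end
with $E_\forall$ or $E_\mu$. This suffices, since $I_\forall$ and $I_\mu$
yield neither arrows nor modal types. We use induction on the number of
rule instances. Suppose the last rule is $E_\forall$ or $E_\mu$. By
induction, we may assume that the preceding rule is neither of these. It is
not a rule for variables or applications, because $t$ is an answer. It is
not a rule for abstractions or boxes, because its type begins with
$\forall$ or $\mu$. If it is the matching introduction, delete both rules,
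substituting for the type variable in the case of $\forall$, and use the
induction hypothesis again. Otherwise it is the rule for $\tk s$, for
$\pair su$ or for $\lett yus$, and the elimination can be moved to the
premise that types $s$.

Point iii) follows from ii) by induction on the wrapper of $t$. In the base
case, note that the rules for $\lambda\xi$ and for boxes do not yield
arrows.
\end{proof}

\begin{lem}[Reduction Lemma]\label{lem:reduction}
Let $t$ be a program and $t\mem t'$. Then $t'$ is a program of the same
depth, it has one application fewer, $\sh(t')=\sh(t)$, and
$t^*\mem^*t'^*$.
\end{lem}
\begin{proof}
Let $E[\lambda x.s]\,u$ be the redex. The step relabels the application and
the abstraction. If $x$ occurs, it also relabels that occurrence and moves
$u$ below it. The hole of $E$ is in no box of $E$, so by (S1) the
relabelled nodes have equal depths. Hence all nodes keep their depths, and
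the remaining variable occurrences keep their binders. This gives (S1),
(S2) and the claims on depth, applications and $\sh$.

The application rule that types the redex has premises
$\Phi\Vdash E[\lambda x.s]:C\lin D$ and $\Phi\Vdash u:C$. By
Lemma~\ref{lem:generation}.iii) and substitution, the contractum has type
$D$ in $\Phi$, for either rule. So $t'$ is typable.

There are a wrapper $E'$ of memory terms and a substitution $\sigma$ for
the variables bound by $E$ such that $(E[r])^*=E'[r^*\sigma]$ for all $r$.
We may assume that $\sigma$ does not involve $x$ and does not act on $u^*$.
The redex unfolds to $E'[\lambda x.s^*\sigma]\,u^*$, and $x$ is free in
$s^*\sigma$ exactly when it is free in $s$. So the unfolding of the redex
reduces to that of the contractum. Since $\mem^*$ is compatible with the
constructors and with both arguments of substitution, $t^*\mem^*t'^*$.
\end{proof}

Once depth $0$ has no redex left, we merge it with depth $1$. This copies
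\emph{every} argument of a let at depth $0$, including those that the logic
would keep shared. The affine variables in these arguments are first made
inert.

\begin{defi}[Flattening]
For a subterm $s$ at depth $0$ in a program, $s\fl$ is defined by
\begin{align*}
x\fl&=\xi_x,&(\lambda x.s)\fl&=\lambda\xi_x.s\fl,\\
({!s})\fl&=s,&(\lett yus)\fl&=s\fl\{u\fl/y\},
\end{align*}
where $\xi_x$ is a fresh inert variable. The map fixes inert variables and
commutes with the other constructors. By (S2), no clause for $y$ is needed.
\end{defi}

\begin{exa}
The program $\lambda x.\,\lett y{x\xi}{\xi'\,({!y})\,({!y})}$ flattens to
$\lambda\xi_x.\,\xi'\,(\xi_x\xi)\,(\xi_x\xi)$. The bound variable now occurs
twice, as $w$ does in the example of the introduction. In exchange the
abstraction gets type $o$, which records that it will never be applied.
\end{exa}

\begin{lem}[Flattening Lemma]\label{lem:flatten}
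Let $t$ be a program without redexes at depth $0$.
\begin{enumerate}[i)]
\item If $t$ has depth $0$, then $t^*$ is $\mem$-normal.
\item Otherwise $t\fl$ is a program of smaller depth, $(t\fl)^*=t^*$, and
$$\sh(t\fl)=\{i-1\mid i\in\sh(t),\ i\geq1\}.$$
\end{enumerate}
\end{lem}
\begin{proof}
In an application $s_1s_2$ at depth $0$, the term $s_1$ has an arrow type.
It is therefore neutral, as otherwise Lemma~\ref{lem:generation}.iii) would
give a redex. A program of depth $0$ has no boxes and, by (S2), no lets. It
is its own unfolding, so i) follows.

In ii), the equality of the unfoldings is an immediate induction. Call
\emph{cell} the content of a box at depth $0$. Every binder of positive
depth lies in a cell, together with its scope. By (S1) and (S2), a free
variable of a cell is either inert, or bound by a let at depth $0$, and in
the latter case it occurs in no box of the cell. By induction, the same is
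true of $s\fl$ for every subterm $s$ at depth $0$. So the substitutions
made by flattening take place outside all boxes, and they add no occurrence
of a variable bound in a cell. By (S2) they discard nothing. Consequently
the binders of affine and shared variables in $t\fl$ are copies of the
binders in the cells, and each of the latter has a copy. A copy binds as
many occurrences as the original, and all the depths involved drop by one.
This proves (S1), (S2) and the claims on depth and $\sh$.

It remains to type $t\fl$. We prove by induction on the subterm $s$ at
depth $0$ that, whenever $\Phi\Vdash s:A$,
\begin{enumerate}[(a)]
\item $s\fl$ has some type in $\Phi$;
\item if $s$ is neutral, $s\fl$ has every type in $\Phi$;
\item if $A={!B}$, then $\Phi\Vdash s\fl:B$.
\end{enumerate}
For neutral terms (b) implies (c). By Lemma~\ref{lem:generation}, we may
thus assume that the last rule is the one for the outermost constructor of
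$s$.
\begin{enumerate}[$\bullet$]
\item If $s$ is a variable, then $s\fl$ is inert and has every type.
\item If $s$ is an abstraction, then $A$ is not modal. The flattened body
is typable by (a). If the bound variable was affine, it no longer occurs
and its assumption can be removed. So $s\fl$ has type $o$.
\item If $s$ is a box, the premise of the rule gives (a) and (c).
\item If $s=s_1s_2$, then $s_1$ is neutral. So $s_2\fl$ has some type and
$s_1\fl$ has every type, whence $s\fl$ has every type.
\item If $s$ is $\tk s_1$ or $\pair{s_1}u$, the three claims pass from
$s_1$ to $s$, using (a) for $u$.
\item If $s=\lett yu{s_1}$, the premises are $\Phi\Vdash u:{!C}$ and
$\Phi,y:C\Vdash s_1:A$. By (c), $\Phi\Vdash u\fl:C$. By substitution, each
type of $s_1\fl$ in $\Phi,y:C$ is a type of $s\fl$ in $\Phi$. So again the
claims pass from $s_1$ to $s$.\qedhere
\end{enumerate}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
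\section{Upper Bounds on Normalization Time}\label{sect:upper}
%%%%%%%%%%%%%%%%%%%%%%

Flattening does not change the unfolding of a program, so all growth of the
unfolding is due to $\mem$. To measure it, we read a program as a graph.

\begin{defi}\hfill
\begin{enumerate}[i)]
\item A box \emph{points} to the root of its content, a let to the root of
its body, and an occurrence of a shared variable to the root of the
argument of its binder. All other nodes are \emph{proper}. We write $[p]$
for the first proper node reached from $p$ by following pointers.
\item The graph $\cG(t)$ of a program $t$ has the proper nodes as vertices.
It has an edge from $p$ to $[q]$ for each child $q$ of each proper node
$p$, parallel edges being kept distinct. Its \emph{root} is $[p_0]$, where
$p_0$ is the root of $t$.
\end{enumerate}
\end{defi}

List the nodes of $t$ in preorder, visiting the body of each let before its
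argument. Pointers and edges go forward in this list. So $[p]$ is well
defined and $\cG(t)$ is acyclic. In what follows, paths may be empty.

\begin{lem}\label{lem:graph}
Let $t$ be a program.
\begin{enumerate}[i)]
\item If $q$ is a descendant of $p$ in $t$, then $[q]$ is reachable from
$[p]$. In particular, every vertex is reachable from the root.
\item $L(t^*)$ is the number of paths of $\cG(t)$ that start at the root.
\item A step $t\mem t'$ keeps the vertices and the root. With the second
rule it also keeps the edges. With the first rule, let $a$, $\ell$ and $v$
be the application, the abstraction and the variable occurrence concerned.
The only change is that the argument edge $a\to b$ is replaced by an edge
$v\to b$. Moreover, $\cG(t')$ has a path from $a$ through $\ell$ to $v$.
\item In the situation of Lemma~\ref{lem:flatten}.ii), if $0\notin\sh(t)$,
then $\cG(t\fl)=\cG(t)$.
\end{enumerate}
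\end{lem}
\begin{proof}\hfill
\begin{enumerate}[i)]
\item Use induction on the subterm at $p$. The only case to consider is a
let, with $q$ in its argument. By (S2), some node of the body points to the
root of the argument, and we apply the hypothesis to both subterms.
\item Let $M_p$ be the unfolding of the subterm at $p$, followed by the
substitutions of all lets whose body contains $p$, innermost first.
Following a pointer does not change $M_p$. If $p$ is proper, $M_p$ is the
constructor of $p$ applied to the terms $M_q$ of its children. So the
syntax tree of $t^*$ is the tree of paths from the root.
\item Proper nodes are relabelled in place and remain proper, and no
pointer changes. With the first rule, the root of the argument ceases to be
a child of $a$ and becomes the child of $v$. The path exists by i).
\item Each let at depth $0$ binds exactly one occurrence. Flattening
replaces these lets, these occurrences and the boxes at depth $0$ by the
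subterms they point to. It neither copies nor deletes a proper node, and it
preserves~$[\,\cdot\,]$.\qedhere
\end{enumerate}
\end{proof}

A \emph{segment} is a finite sequence of programs in which each is obtained
from its predecessor $t$ either by $\mem$, or by a flattening as in
Lemma~\ref{lem:flatten}.ii) with $0\notin\sh(t)$. The following estimate
does not depend on the length of the segment.

\begin{lem}[Counting Lemma]\label{lem:counting}
If a segment leads from $t$ to $t'$, then $L(t'^*)\leq F(L(t^*))$.
\end{lem}
\begin{proof}
Put $n=L(t^*)$, $\cG=\cG(t)$ and $\cG'=\cG(t')$. By Lemma~\ref{lem:graph},
the two graphs have the same vertices and root. Suppose the segment uses
the first rule $r$ times, and let $a_j,\ell_j,v_j,b_j$, for $1\leq j\leq r$,
be the vertices given by Lemma~\ref{lem:graph}.iii). Let $b_0$ be the root.

The $3r$ vertices $a_j,\ell_j,v_j$ are distinct, because a step turns them
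into marks, and marks remain marks. The edges leaving a vertex change only
in the step that marks it. So each argument edge $e_j:a_j\to b_j$ is an
edge of $\cG$. Let $\cH$ be $\cG$ without $e_1,\ldots,e_r$. Then $\cG'$ is
$\cH$ together with the \emph{new} edges $v_j\to b_j$. In $\cH$, the
vertices $a_j$ and $\ell_j$ have one outgoing edge, $v_j$ has none, and no
vertex has more than two. When an edge $e_j$ is removed, a path from $a_j$
through $v_j$ to $b_j$ takes its place. Reachability is therefore never
lost, and in $\cG'$ the vertex $v_j$ is reachable from both $a_j$ and
$\ell_j$.

As $\cG'$ is acyclic, we can choose the numbering so that $i<j$ whenever
$\cG'$ has a nonempty path from $v_i$ to $v_j$. For $0\leq j\leq r$, let
$\cT_j$ be the tree of the paths of $\cH$ that start at $b_j$, and let
$w_j$ be its number of nodes. Each node of $\cT_j$ is labelled with the
last vertex of the path.

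For $j\geq1$, fix a path of $\cG$ from the root to $a_j$. Extend it by
$e_j$ and then by an element of $\cT_j$. The resulting paths, together with
those of $\cT_0$, are all different, since $j$ is determined by the last
edge outside $\cH$. Hence
\begin{equation}\label{eq:w}
w_0+\cdots+w_r\leq n.
\end{equation}
Let $c_0=1$, and for $j\geq1$ let $c_j$ be the number of paths of $\cG'$
from the root to $v_j$. Let $m_{ij}$ be the number of nodes of $\cT_i$
labelled $v_j$. By the choice of the numbering, $m_{ij}=0$ unless $i<j$.
Cutting a path of $\cG'$ at its last new edge, if it has one, gives
\begin{equation}\label{eq:c}
L(t'^*)=\sum_{j=0}^r c_jw_j,\qquad\quad c_j=\sum_{i<j}c_im_{ij}\quad(j\geq1).
\end{equation}
Every vertex is reachable in $\cG'$, so it labels a node of some $\cT_i$.
In particular $m_j=\sum_im_{ij}$ is at least $1$, and induction on $j$
gives
\begin{equation}\label{eq:prod}
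c_j\leq m_1\cdots m_j.
\end{equation}

We compare this product with $n_j=w_0+\cdots+w_{j-1}$, the number of nodes
of the forest $\cT_0,\ldots,\cT_{j-1}$. Let $1\leq i\leq j$. The forest
contains all $m_i$ nodes labelled $v_i$, and they are leaves. It also
contains a node labelled $a_i$. Indeed, such a node exists in some $\cT_h$.
If $h\geq1$, then $\cG'$ has a nonempty path from $v_h$ through $a_i$ to
$v_i$, so $h<i$. The same argument applies to $\ell_i$. Thus the forest has
at least $m_1+\cdots+m_j$ leaves and at least $2j$ unary nodes. Since it
consists of $j$ trees, its number of binary nodes is its number of leaves
minus $j$. Therefore
$$
n_j\;\geq\;2(m_1+\cdots+m_j)-j+2j\;=\;\sum_{i=1}^j(2m_i+1).
$$
Every positive integer $m$ satisfies $m\leq\theta^{2m+1}$, that is,
$m^7\leq3^{2m+1}$. This is checked directly for $m\leq3$, and follows for
larger $m$ from $(4/3)^7<9$. So \eqref{eq:prod} gives
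$c_j\leq\theta^{n_j}$, which also holds for $j=0$ with $n_0=0$. By
\eqref{eq:w} and \eqref{eq:c},
\[
L(t'^*)\leq\sum_{j=0}^r w_j\theta^{n_j}
\leq\sum_{j=0}^r\;\sum_{p=n_j}^{n_j+w_j-1}\theta^p
\leq\sum_{p=0}^{n-1}\theta^p=F(n).\qedhere
\]
\end{proof}

\begin{thm}[Upper Bound]\label{thm:upper}
If $\pi$ derives $\Phi\vdash M:A$ in \EAL, then $\tm_\beta(M)$ and
$\sz_\beta(M)$ are at most $F^{\kappa(\pi)}(L(M))$.
\end{thm}
\begin{proof}
By the Translation Lemma, there is a program $t_0$ with $t_0^*=M$ and
$k=|\sh(t_0)|\leq\kappa(\pi)$. Starting from $t_0$, proceed as follows. If
the current program has a redex at depth $0$, contract it. If it has none
and its depth is positive, flatten it. Otherwise stop. By
Lemmas~\ref{lem:reduction} and~\ref{lem:flatten}, the pair formed by the
depth and the number of applications decreases lexicographically. The same
lemmas show that the final program $u$ satisfies $M\mem^*u^*$, with $u^*$
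normal.

A flattening of a program $t$ with $0\in\sh(t)$ lowers $|\sh(t)|$ by one,
and the other operations preserve it. Since $\sh(u)$ is empty, there are
exactly $k$ such flattenings. They do not change the unfolding, and they
divide the run into $k+1$ segments. To the first $k$ segments we apply the
Counting Lemma. In the last one every let binds exactly one occurrence. The
length of the unfolding is then the number of proper nodes, which is
constant by Lemma~\ref{lem:graph}. Hence
$L(u^*)\leq F^k(L(M))\leq F^{\kappa(\pi)}(L(M))$, and the Memory Lemma
applies.
\end{proof}

\begin{cor}\label{cor:etas}
Let $M$ have length $n$ and a derivation of level at most $d$ in \ETAS\ or
\ETASS. Then $\tm_\beta(M)$ and $\sz_\beta(M)$ are at most $F^d(n)$. This
is at most $2_d(n)$ and, for $d\geq1$, at most $2_{d-1}(6\cdot3^{n/7})$.
\end{cor}
\begin{proof}
Combine the Embedding Lemma, Theorem~\ref{thm:upper} and~\eqref{eq:F}.
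\end{proof}

\begin{rem}
Let $M$ have length $n$ and contain $p$ abstractions. In the first segment
we have $r\leq p$ and $m_j\leq n$, so \eqref{eq:w}--\eqref{eq:prod} give
$L(t'^*)\leq n^{p+1}$. For $\kappa(\pi)\geq1$, the bound of
Theorem~\ref{thm:upper} can thus be replaced by
$F^{\kappa(\pi)-1}(n^{p+1})$. When a fixed term is applied to Church
numerals or words, $p$ is constant and one exponential disappears.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%
\section{Attaining the Bounds}\label{sect:lower}
%%%%%%%%%%%%%%%%%%%%%%

All reductions in this section are call-by-value. We say that a term has a
type \emph{at level $i$} if there is a derivation $\pi$ of that type with
$\partial(\pi)\leq i$. Unused assumptions can be added to a derivation
without changing its level, and we add them tacitly.

\subsection{Propositional Types}

We adapt the familiar towers of Church numerals so that each exponential
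uses one level. Let $I=\lambda s.s$ and
$\four=\lambda g.\lambda s.g(g(g(gs)))$, of lengths $2$ and $11$. Put
$f_0=I$ and $f_i=\four$ for $i\geq1$, and define
$$
A_0=o\lin o,\qquad Q_i=A_i\lin A_i,\qquad A_{i+1}={!Q_i}.
$$
Under the assumption $s:A_i$, the variable $s$ has type $A_i$ at level
$\min\{i,1\}$. So $I$ has type $Q_i$ at level $i$. With $g:Q_i$ in the
parking context, so does $\lambda s.g(g(g(gs)))$. Rules $!$ and $I^I_\lin$
then give $\four$ the type $Q_{i+1}$ at level $i+1$. Thus $f_i$ has type
$Q_i$ at level $i$, for every $i$.

\begin{defi}\hfill
\begin{enumerate}[i)]
\item For a closed value $g$, let $D_i(g)$ be the closed value to which
$f_ig$ contracts. So $D_0(g)=g$, and $D_i(g)=\lambda s.g(g(g(gs)))$ for
$i\geq1$.
\item A closed value $h$ has \emph{$i$-degree} $j$ if, for every closed
value $g$, there is a reduction $hg\bv^*D_i^j(g)$ with at least $j$ steps.
This notion is the same for all $i\geq1$.
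\item Put $R_0[h]=hI$ and $R_{i+1}[h]=(\lambda x.R_i[x])(hf_i)$.
\item Put $4_0(j)=j$ and $4_{i+1}(j)=4_i(4^j)$.
\end{enumerate}
\end{defi}

\begin{lem}[Tower Lemma]\label{lem:tower}\hfill
\begin{enumerate}[i)]
\item $L(R_i[h])\leq L(h)+15i+3$. If $h$ has type $Q_i$ at level $i$, then
$R_i[h]$ has type ${!^i}A_0$ at level $i$, in the same contexts.
\item If $h$ has $i$-degree $j$, then $\tm_v(R_i[h])\geq4_i(j)$. For
$i\geq1$, also $\sz_v(R_i[h])\geq4_i(j)$.
\end{enumerate}
\end{lem}
\begin{proof}
Both points are proved by induction on $i$.
\begin{enumerate}[i)]
\item The length is a direct count. For $i=0$, note that $I$ has type $A_0$
at level $0$. For $i+1$, apply the hypothesis to a variable $x:Q_i$. Rules
$!$ and $I^I_\lin$ give $\lambda x.R_i[x]$ the type
${!Q_i}\lin{!^{i+1}}A_0$, and rule $!$ gives $f_i$ the type ${!Q_i}$, both
at level $i+1$. Since $Q_{i+1}={!Q_i}\lin{!Q_i}$, two uses of $E_\lin$ type
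$R_{i+1}[h]$.
\item The case $i=0$ holds by definition. For $i=1$ we have
$R_1[h]\bv^*D_1^j(I)\,I$. By induction on $j$, this term has length at
least $4^j$ and reduces to $I$ in at least $4^j$ steps. For $i\geq2$ we
have $R_i[h]\bv^*R_{i-1}[D_1^j(\four)]$. Now $\four$ has $1$-degree $1$,
and if $g$ has $1$-degree $k$ then $D_1(g)$ has $1$-degree $4k$. So
$D_1^j(\four)$ has $(i-1)$-degree $4^j$, and the hypothesis
applies.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:lower}
For all $d,m\geq1$ there is a closed term $M$, typable in \ETAS\ at level
$d$, such that $L(M)\leq12m+15d+5$ and both $\tm_v(M)$ and $\sz_v(M)$ are
at least $2_d(2m)$.
\end{prop}
\begin{proof}
Let $h=\lambda g.\four(\four(\cdots(\four\,g)\cdots))$, with $m$ copies of
$\four$. It has length $12m+2$, type $Q_d$ at level $d$, and $d$-degree
$m$. Take $M=R_d[h]$ and note that $4_d(m)\geq2_d(2m)$.
\end{proof}

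\subsection{Second Order Types}\label{sect:second}

The inequality $m\leq\theta^{2m+1}$ used in the Counting Lemma is an
equality for $m=3$. This suggests iterating
$$
W=\lambda x.xxx,
$$
each application of which costs seven symbols. No symbol is left for
composing the three copies of the argument. We therefore need a value $X$
such that $XXX$ is a value of the same kind with three times the content.

Fix $d\geq1$. Write $Q$ for $Q_{d-1}$, $f$ for $f_{d-1}$, and
\emph{degree} for $(d-1)$-degree. Define
\begin{align*}
z&=\lambda p.\lambda q.\lambda r.I,&
H(a,c)&=\lambda p.\lambda q.\lambda r.\lambda s.\,f\,\bigl(a\,z\,e\,z\,(c\,p\,q\,r\,s)\bigr),\\
e&=\lambda u.uIII,&
V&=\lambda a.\lambda b.\lambda c.\,b\,H(a,c),
\end{align*}
and, with $m$ copies of $W$,
$$
M_m=(\lambda x.R_{d-1}[x\,z\,e\,z])\,\bigl(W(W(\cdots(WV)\cdots))\bigr).
$$
We have $L(z)=5$, $L(e)=11$, $L(xzez)=25$ and $L(V)\leq56$. Hence
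\begin{equation}\label{eq:length}
L(M_m)\leq7m+15d+71.
\end{equation}

\begin{lem}\label{lem:static}
$M_m$ is typable in \ETASS\ at level $d$.
\end{lem}
\begin{proof}
A \emph{bracket} is a type $[B_1,B_2,B_3]=B_1\lin B_2\lin B_3\lin Q$ in
which the $B_i$ are linear. Let $K=[Q,Q,Q]$. For brackets $G,G'$ and a type
$B$, put
$$
U(G)=[G,\,K\lin Q,\,K],\qquad
T(G,G',B)=U(G)\lin(G'\lin B)\lin G'\lin B.
$$
Then $U(G)$ is again a bracket, and
\begin{equation}\label{eq:UU}
T(G,K,Q)=U(U(G)).
\end{equation}
Let $G_\alpha=[\alpha_1,\alpha_2,\alpha_3]$ and
$G_\gamma=[\gamma_1,\gamma_2,\gamma_3]$, let
$T_0=T(G_\alpha,G_\gamma,\beta)$, and let $S$ be $T_0$ with its seven
variables universally quantified. This quantification is allowed in \ETASS,
and every $T(G,G',B)$ is an instance of $S$.

At level $d-1$, the term $z$ has every bracket type and $e$ has type
$K\lin Q$. So $azez$ has type $Q$ whenever $a$ has a type $U(G)$. It
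follows that $H(a,c)$ has type $G_\gamma$ under the linear assumptions
$a:U(G_\alpha)$ and $c:G_\gamma$. Thus $V$ has type $T_0$, and hence $S$,
at level $d-1$. By rule $!$, it has type ${!S}$ at level $d$.

Put $B_0=(G_\gamma\lin\beta)\lin G_\gamma\lin\beta$, so that
$T_0=U(G_\alpha)\lin B_0$. By \eqref{eq:UU},
$$
T\bigl(U(G_\alpha),U(G_\alpha),B_0\bigr)=T(G_\alpha,K,Q)\lin T_0\lin T_0.
$$
With $x:S$ in the parking context, three instantiations thus give
$xxx:T_0$, and generalization gives $xxx:S$. So $W$ has type
${!S}\lin{!S}$ at level $1$.

Finally, by \eqref{eq:UU} a variable $x:S$ has type $U(U(K))$, so $xzez$
has type $Q$ at level $d-1$. By the Tower Lemma and rules $!$ and
$I^I_\lin$, the term $\lambda x.R_{d-1}[xzez]$ has type
${!S}\lin{!^d}A_0$ at level $d$. Rule $E_\lin$ now types $M_m$.
\end{proof}

Say that a closed value $a$ \emph{yields} $j$ if $azez$ reduces to a closed
value of degree $j$. For instance $z$ yields $0$, because $I$ has degree
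$0$.

\begin{lem}\label{lem:dynamic}
There are closed values $X_0=V,X_1,X_2,\ldots$ such that
$X_mX_mX_m\bv^*X_{m+1}$ and $X_m$ yields $3^m$.
\end{lem}
\begin{proof}
Let $a,c,p,q,r$ be closed values. The term $H(a,c)\,p\,q\,r$ reduces to the
value $\lambda s.f(azez(cpqrs))$. Applying this value to a closed value, we
see:
\begin{enumerate}
\item[$(*)$] if $a$ yields $i$ and $cpqr$ reduces to a closed value of
degree $k$, then $H(a,c)\,p\,q\,r$ reduces to a closed value of degree
$i+k+1$.
\end{enumerate}
In particular, if $a$ yields $i$ and $c$ yields $k$, then $H(a,c)$ yields
$i+k+1$.

Say that a closed value $X$ has \emph{weight} $j\geq1$ if there is a map
$\varphi$ from closed values to closed values such that, for every $a$,
$$
Xa\bv^*\lambda b.\lambda c.\,b\,H(\varphi(a),c),
$$
and $\varphi(a)$ yields $i+j-1$ whenever $a$ yields $i$. The value $V$ has
weight $1$, with $\varphi$ the identity.

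Let $X$ have weight $j$. Then $\varphi(z)$ yields $j-1$, and
$$
Xzez\bv^*e\,H(\varphi(z),z)\bv H(\varphi(z),z)\,I\,I\,I.
$$
So $X$ yields $j$, by $(*)$. Moreover $XXX$ reduces to the closed value
$X'=\lambda c.\,X\,H(\varphi(X),c)$. For every closed value $a$,
$$
X'a\bv X\,H(\varphi(X),a)\bv^*\lambda b.\lambda c.\,b\,H(\varphi'(a),c),
\quad\text{where }\varphi'(a)=\varphi\bigl(H(\varphi(X),a)\bigr).
$$
Here $\varphi(X)$ yields $2j-1$. If $a$ yields $i$, then $H(\varphi(X),a)$
yields $i+2j$, and $\varphi'(a)$ yields $i+3j-1$. So $X'$ has weight $3j$.
Setting $X_{m+1}=X_m'$, we find that $X_m$ has weight $3^m$ and therefore
yields $3^m$.
\end{proof}

\begin{thm}[Lower Bound]\label{thm:lower}
For all $d,n\geq1$ there is a closed term $M$, typable in \ETASS\ at level
$d$, such that $L(M)\leq n+15d+91$ and both $\tm_v(M)$ and $\sz_v(M)$ are
at least
$$
2_{d-1}(9\cdot3^{n/7})\;\geq\;F^d(n).
$$
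\end{thm}
\begin{proof}
Take $M=M_m$ with $m=\lceil n/7\rceil+2$. It is typable by
Lemma~\ref{lem:static}. Since $7m\leq n+20$, the bound on its length
follows from~\eqref{eq:length}. By Lemma~\ref{lem:dynamic},
$$
M\bv^*R_{d-1}[X_mzez]\bv^*R_{d-1}[h]
$$
for some $h$ of degree $3^m$. The Tower Lemma gives
$\tm_v(M)\geq4_{d-1}(3^m)$, and the same bound for $\sz_v(M)$ if $d\geq2$.

If $d=1$, then $f=I$, and no abstraction of $V$, $z$ or $e$ binds more than
one occurrence. Among closed terms this property is preserved by
application and by reduction, so $R_0[X_mzez]$ has it. Every step shortens
a term with this property. As $R_0[X_mzez]$ has a sequence of $3^m$ steps,
its length is at least $3^m$.

In all cases $4_{d-1}(3^m)\geq2_{d-1}(9\theta^n)\geq F^d(n)$,
by~\eqref{eq:F}.
\end{proof}

\begin{cor}
Let $d\geq1$ and $n>15d+91$. Over the terms of length at most $n$ typable
in \ETASS\ at level $d$, the maximum of each of $\tm_v$, $\tm_\beta$,
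$\sz_v$ and $\sz_\beta$ lies between $F^d(n-15d-91)$ and $F^d(n)$. Each
maximum is of the form $2_d\bigl(\frac{\log_23}{7}\,n+O(d)\bigr)$.
\end{cor}
\begin{proof}
Use Corollary~\ref{cor:etas}, and Theorem~\ref{thm:lower} with $n-15d-91$
in place of $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sect:concl}
%%%%%%%%%%%%%%%%%%%%%%

An elementary affine typing bounds all $\beta$-reductions of a term,
including those that destroy the typing. Each level containing a
contraction costs one exponential, and the other levels cost nothing.
Call-by-value remains the way to obtain subject reduction in \ETAS, but it
does not lower the height of the tower. In \ETASS\ it changes the worst
case by no more than adding $O(d)$ symbols to the term does.

Two points are left open. For propositional \ETAS\ we have shown that the
worst case at a fixed level $d\geq1$ is $2_d(\Theta(n))$, but we only know
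that the coefficient of $n$ lies between $1/6$ and
$(\log_23)/7\approx0.226$. Also, our results concern pure terms, and we
have not treated the constants for iteration that are added
in~\cite{CDR08} to represent all elementary functions.

\end{document}
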